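\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}

\def\E{{\mathbb E}}
\def\P{{\mathbb P}}
\def\eps{\varepsilon}
\def\tO{\widetilde O}
\def\tS{\widetilde S}
\def\tx{\widetilde x}

\title{How much consent does EADAM need?\\ Sharp asymptotics via rotations in random markets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Kesten's EADAM improves on the student-optimal stable assignment by overriding the priorities of students who consent. We determine the size of the improvement in the uniformly random one-to-one market with $n$ schools and $n+k$ students, each of whom consents independently with probability $p\in(0,1)$. If some unassigned student refuses, we find the students' average rank up to a factor $1+o(1)$, in closed form, for all $1\le k=O(n)$. For $k=1$ it is of order $(n/\ln n)^{(2-2p)/(2-p)}$. For $k\sim\beta n$ there is a sharp threshold: EADAM reduces the average rank by a constant factor if $p>\beta\ln(1+1/\beta)$, and gains asymptotically nothing otherwise. If $k=o(n)$ and no unassigned student refuses, as in every balanced market, the expected average rank stays bounded for every $p$, and it is $(2/e+o(1))/p$ as $p\to0$. The proofs run the rotation-based algorithm of Faenza and Zhang on lazily revealed preferences and exhibit a quantity that it nearly conserves.
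\end{abstract}

\section{Introduction}

The student-optimal stable assignment of Gale and Shapley~\cite{GS} respects every priority, and students pay for this in welfare: often a group of them could trade seats and all gain~\cite{APR}. The \emph{Efficiency Adjusted Deferred Acceptance Mechanism} (EADAM) of Kesten~\cite{Kesten} is a leading proposal for recovering this loss. As an algorithm it is well understood. Tang and Yu~\cite{TY} simplified it, and Faenza and Zhang~\cite{FZ} showed that it can be run in linear time, for any set of consenting students, by eliminating rotations and deleting edges.

Much less is known about what it achieves. A school district that considers EADAM needs to know how much better off students will be, given that some of them will not consent and that there may be more students than seats. We answer this question in the standard random model of a matching market.

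\smallskip\noindent\textbf{EADAM with Consent.} Each student is asked whether his priorities may be violated when this does not hurt him. The output is at least as good for every student as the student-optimal stable assignment, and no student who refuses is part of a blocking pair. A student's answer has no effect on his own school, but it can matter a great deal to others.

\begin{example}
There are three students and two schools, each with one seat.
\[
\begin{array}{ll@{\qquad\qquad}ll}
a_1: & b_1>b_2 & b_1: & a_2>a_3>a_1\\
a_2: & b_2>b_1 & b_2: & a_1>a_2>a_3\\
a_3: & b_1>b_2 & &
\end{array}
\]
The only stable assignment is $\{a_1b_2,a_2b_1\}$. Student $a_3$ stays unassigned whatever he answers. If he consents, EADAM lets $a_1$ and $a_2$ trade, and both get their first choice. If he refuses, the trade would violate his priority at $b_1$, and nothing changes.\hfill$\diamondsuit$
\end{example}

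\noindent\textbf{Random Markets.} Take $n$ schools with one seat each and $n+k$ students, and let all lists be independent and uniformly random. For $k=0$, the average rank that students give their schools in the student-optimal stable assignment is about $\ln n$~\cite{Wilson,Pittel89}. For $k=1$, it jumps to about $n/\ln n$~\cite{AKL}. We let each student consent independently with probability $p\in(0,1)$. We write $R$ for the average rank of the assigned students under EADAM, and $\kappa$ for the number of unassigned students who refuse.

\subsection{Our Contribution}

Our main result, Theorem~\ref{thm:main}, determines $R$ whenever $\kappa\ge1$. Let
\begin{equation}\label{eq:defs}
\alpha=\frac{p}{2-p},\qquad \rho=\frac{n}{\ln(1+n/k)}-k,\qquad
g(q)=\begin{cases}\dfrac{q^{\alpha}\big(1-\frac p2(1-q)\big)^{1-\alpha}-pq}{1-p}&\text{if }0<q\le1,\\[1ex] 1&\text{if }q\ge1.\end{cases}
\end{equation}
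Here $\rho$ is the asymptotic average rank in stable assignments. We prove that, with high probability,
\[
R=(1+o(1))\,\rho\; g\Big(\frac{\kappa}{p\rho}\Big)\qquad\text{for all }1\le k=O(n).
\]
When $k$ is small, the consent rate therefore sets the \emph{exponent} of the rank. For instance, if $k=\kappa=1$ and half of the students consent, then $R$ has order $(n/\ln n)^{2/3}$. When $k$ is proportional to $n$, the formula has a phase transition. With $10\%$ more students than seats, EADAM gains asymptotically nothing until about $24\%$ of the students consent. With twice as many students as seats, it needs about $69\%$.

Our second result, Theorem~\ref{thm:zero}, treats $\kappa=0$ and $k=o(n)$, which includes balanced markets. Here any fixed positive consent rate makes $\E[R]$ bounded as $n\to\infty$, and the bound is $(2/e+o(1))/p$ for small $p$, with a matching lower bound. Together, the two theorems show that a single answer can govern the welfare of the whole market. With $n+1$ students, the average rank is bounded if the one unassigned student consents, and it is a power of $n$, up to logarithms, if he refuses.

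Both results come from one analysis. In Section~\ref{sec:explore} we run the algorithm of~\cite{FZ} with a stack, and reveal preferences only when they are needed. Refusals spread down the stack in cascades, and the growth of these cascades competes with the gains from rotations. In Section~\ref{sec:main} we find a function of the state that this competition leaves almost constant. Section~\ref{sec:zero} adds what is needed when the cascades can only be started by schools that run out of applicants.

Our results assume unit quotas, complete independent lists and a fixed $p<1$. We make no claim for full consent, larger quotas or correlated preferences.

\subsection{Literature Review}

When everybody consents, EADAM returns the student-optimal legal assignment of Ehlers and Morrill~\cite{EM}; see also Reny~\cite{Reny}. Full consent should not be taken for granted: in the experiments of Cerrone, Hermstr\"uwer and Kesten~\cite{CHK}, a sizeable share of the participants withheld it.

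The closest work is by Ortega, Zhao and Ziegler~\cite{OZZ}. They prove that the expected average rank of the Pareto-efficient outcome of EADAM is at most $4\ln\ln n+O(1)$, and they give a bound of $O((\ln\ln n)^2)$ for every Pareto-efficient improvement of Gale-Shapley's algorithm. Earlier, it was shown in~\cite{OZAZ} that almost every student in a large random market can be improved. We know of no earlier asymptotic result for partial consent beyond the bounds inherited from stable assignments.

Revealing a school's list one proposal at a time is a classical technique~\cite{Wilson,KMP}. Ashlagi, Kanoria and Leshno~\cite{AKL} followed chains of proposals, closing cycles along the way, to show that all stable assignments of an unbalanced market have asymptotically the same average ranks; see also Pittel~\cite{Pittel19}. Our exploration combines their idea with the path-following algorithm of~\cite{FZ}. When nobody consents, a chain that reaches an unassigned student is lost entirely. With partial consent only its last few links are lost, and the process goes on far beyond the stable assignments. The analysis of this regime is what is new here.

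\section{Basics}

There is a set $B$ of $n$ schools with one seat each and a set $A$ of $m=n+k$ students. Throughout, $n\le m\le C_0n$ for a constant $C_0$, and all lists are strict and complete. For an assignment $M$, we write $M(a)$ for the school of student $a$. Every stable assignment fills all schools and leaves the same $k$ students unassigned~\cite{GI}. A first choice has rank $1$. A student who does not consent is a \emph{refuser}.

\subsection{EADAM and Rotations}

A \emph{configuration} consists of a set $G$ of student-school pairs and an assignment $M\subseteq G$ that fills all schools and is not blocked by any pair of $G$. For a school $b$, let $s(b)$ be the student of highest priority at $b$ among those $a$ with $ab\in G$ who prefer $b$ to $M(a)$. If there is no such student, $b$ is a \emph{sink}. A student is \emph{stuck} if he is unassigned or assigned to a sink. Two moves turn a configuration into another one.
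\begin{description}[itemsep=0pt]
\item[Rotate.] Take distinct schools $b_1,\dots,b_j$ with $M(s(b_i))=b_{i+1}$ for all $i$, cyclically. Assign each $s(b_i)$ to $b_i$.
\item[Remove.] Take a school $b$ such that $a=s(b)$ is stuck. Delete $ab$ from $G$. If $a$ refuses, also delete $a'b$ for every $a'$ of lower priority at $b$, so that $b$ becomes a sink.
\end{description}
No move is available exactly when all schools are sinks. The next theorem can serve as the definition of EADAM.

\begin{theorem}[Faenza and Zhang~\cite{FZ}]\label{thm:FZ}
Start from $G=A\times B$ and the student-optimal stable assignment. Every maximal sequence of moves ends with the output of EADAM.
\end{theorem}

We need to start lower in the lattice. The commutation argument below is the one used in~\cite{FZ}.

\begin{lemma}\label{lem:start}
Theorem~\ref{thm:FZ} also holds when we start from the school-optimal stable assignment.
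\end{lemma}

\begin{proof}
Moves only shrink the set of students who qualify for $s(b)$. So sinks remain sinks, and stuck students remain stuck. A stuck student is in no rotation, so two distinct available moves involve disjoint sets of schools, and neither reassigns a student $s(b)$ used by the other. Hence each remains available after the other, and the two orders give the same configuration. All sequences of moves are finite, so by induction on their length the final configuration is unique. Rotations alone lead from the school-optimal to the student-optimal stable assignment~\cite{GI}, and from there Theorem~\ref{thm:FZ} applies.
\end{proof}

\subsection{Random Markets}

We draw independent points $(X_{ab},Y_{ab})$ uniformly from $[0,1]^2$. Student $a$ prefers schools with smaller $X_{ab}$, and school $b$ prefers students with smaller $Y_{ab}$. Each student has an independent \emph{coin} that shows ``consent'' with probability $p$. Conditioning on $\kappa$ changes neither the law of the preferences nor that of the assigned students' coins.

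An event holds \emph{with high probability} (w.h.p.) if its probability tends to $1$, and \emph{with overwhelming probability} (w.o.p.) if its probability is $1-n^{-\omega(1)}$. We write $u\lesssim v$ or $u=\tO(v)$ if $|u|\le v\,(\ln n)^{O(1)}$. Constants $c,C>0$, and those hidden in this notation, may depend on $p$, on $C_0$ and on a parameter $\eps$ fixed below.

Let $W_\infty$ be the sum of $X_{ab}$ over the pairs $ab$ in the output of EADAM. It suffices to study this sum.

\begin{lemma}\label{lem:rank}
For every $\delta>0$ we have $|R-W_\infty|\le\delta R+U$, where $U$ is at most a constant depending only on $\delta$ and $C_0$, both in expectation and w.h.p.
\end{lemma}

\begin{proof}
Let $X_{a(i)}$ be the $i$-th smallest of the values $X_{ab}$, and let $U_a=\max_i(|i-nX_{a(i)}|-\delta i)^+$. By Chernoff's bound, $\P(|i-nX_{a(i)}|>\delta i+u)\le C_\delta e^{-c_\delta(i+u)}$ for $u\ge0$. So the $U_a$ are independent with bounded mean and variance. Take $U=\frac1n\sum_aU_a$.
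\end{proof}

\begin{lemma}\label{lem:count}
Let $N$ be a counting process with continuous compensator $\widehat N$, or a sum of adapted indicators with $\widehat N$ the sum of their conditional probabilities. W.o.p., at all times, $N\le2\widehat N+2\ln^2n$ and $\widehat N\le2N+2\ln^2n$.
\end{lemma}

\begin{proof}
Apply the maximal inequality to the supermartingales $e^{N-(e-1)\widehat N}$ and $e^{(1-1/e)\widehat N-N}$.
\end{proof}

\section{Exploring a Random Market with a Stack}\label{sec:explore}

\subsection{The Exploration}

The exploration runs in continuous time $t$ and maintains an assignment $M$, which is initially empty. The \emph{value} of student $a$ is $x_a=X_{aM(a)}$, or $x_a=1$ if he is unassigned. Students are \emph{live} at first and later become \emph{settled}. Each school $b$ has a \emph{pointer} $y_b$, initially $0$. At each moment one school is \emph{active}, and its pointer grows at unit speed. Suppose that $y_b$ reaches $Y_{ab}$, that $X_{ab}<x_a$, and that $a$ is either live or a settled refuser. Then $b$ makes an \emph{offer} of value $X_{ab}$ to $a$.

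In the first stage, the active school is the first unfilled one, and every offer is accepted at once. This is Gale-Shapley's algorithm with schools proposing. It ends at a time $t_0$ with the school-optimal stable assignment. The $k$ unassigned students then settle, and we look at their coins.

In the second stage we keep a stack $a_1,\dots,a_h$ of live students, with $a_1$ on top. The active school is $M(a_1)$. When the stack is empty, a \emph{dummy} school is active instead. It makes offers to each live student $a$ at rate $x_a$, with values uniform in $[0,x_a]$, using fresh randomness. Each $a_j$ holds a \emph{pending} offer, which comes from $M(a_{j+1})$ if $j<h$ and from the dummy if $j=h$. There are three kinds of events.
\begin{description}[itemsep=0pt]
\item[Push.] A live student outside the stack receives an offer. He is put on top of the stack, and the offer is pending. His school and his value do not change.
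\item[Closure.] A student $a_j$ on the stack receives an offer. He accepts it, while $a_1,\dots,a_{j-1}$ accept their pending offers and leave the stack. If $j<h$ and $a_j$ prefers his pending offer to his new school, he stays on the stack. Otherwise he drops that offer and leaves.
\item[Failure.] A settled refuser receives an offer, or the active pointer reaches $1$. The latter case is an \emph{exhaustion}. The top student leaves the stack and settles at his current school, and we look at his coin. As long as the student who has just settled refuses and the stack is not empty, the new top student settles in the same way.
\end{description}
The exploration stops when no student is live.

\begin{lemma}
The exploration ends with the output of EADAM.
\end{lemma}

\begin{proof}
We simulate the second stage by moves and maintain two properties. First, settled students are stuck. Second, if $M(a)\ne b$ is worse for $a$ than $b$, $ab\in G$ and $Y_{ab}\le y_b$, then $a$ holds a pending offer from $b$, and hence $a=s(b)$.

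When the active pointer passes a settled consenting student who prefers that school, we remove their pair. A closure is a rotation. At a failure, the active school is a sink, or becomes one after a removal, so $a_1$ is stuck. If $h>1$, we then remove the pair formed by $a_1$ and $M(a_2)$. When $a_1$ refuses, this makes $M(a_2)$ a sink, and so on down the stack. Both properties are preserved. At the end all schools are sinks, so Lemma~\ref{lem:start} applies.
\end{proof}

Let $\Gamma_{ab}\subseteq[0,1]^2$ be the set of positions of $(X_{ab},Y_{ab})$ that would have produced an offer by now. Its area satisfies $|\Gamma_{ab}|\le\int x_a\,dy_b\le y_b$. Given the past, the pairs that have produced no offer are independent, and each is uniform outside its set $\Gamma_{ab}$. So an active school $b$ makes offers to a live student or settled refuser $a$ at rate $h_{ab}x_a$, where
\[
h_{ab}=\begin{cases}0&\text{if $b$ has already made an offer to $a$,}\\ 1/(1-|\Gamma_{ab}|)&\text{otherwise.}\end{cases}
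\]
The value of such an offer is uniform in $[0,x_a]$. For the dummy, $h_{ab}=1$ for all live $a$. The coins of live students are independent of the past.

The \emph{mass} of a set of students is the sum of their values. We follow these quantities:
\begin{center}
\begin{tabular}{ll@{\qquad}ll}
$S$ & mass of the live students, & $K$ & mass of the settled assigned students,\\
$H$ & mass of the stack, & $D$ & mass of the settled refusers,\\
$\nu$ & rate of pushes, & $f$ & rate of offers to settled refusers.
\end{tabular}
\end{center}
Also, $P$ is the total mass pushed so far, and $W=S+K$. At time $t_0$ we have $K=0$ and $D=\kappa$. From then on, $S$ and $W$ never increase, $K$ and $D$ never decrease, and the final value of $W$ is $W_\infty$.

\subsection{A Priori Bounds}

Fix $\eps\in(0,1/10)$. The next lemma says that the exploration is regular for as long as a fair share of the mass is live. Its proof is in Appendix~\ref{app:apriori}.

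\begin{lemma}\label{lem:apriori}
There are a constant $c_0>0$ and a stopping time $T$ with the following properties. W.o.p., $T>t_0$, and $T$ is the first time at which $t=n$ or $S<\eps c_0n/(1+t)$. The statements below hold for all $t_0\le t<T$, and w.o.p.\ also for $t=T$.
\begin{enumerate}[label=(\roman*),itemsep=0pt]
\item We have $c\le t_0\lesssim1$ and $x_a\lesssim1/t$ for all live $a$. Each student has received $\tO(1)$ offers while live. Each school $b$ satisfies $\int_0^t dy_b(u)/(1+u)\lesssim1/n$.
\item We have $H\le n^{2/3}/t$, and there have been $\tO(n^{2/3})$ closures.
\item For live $a$ we have $|\Gamma_{ab}|\lesssim1/n$ and $h_{ab}\le1+n^{-1/2}$. For $t<T$, $S\ge cn/t$ and $\nu=(1+\tO(n^{-1/3}))S$.
\item We have $\sum_{a\text{ live}}x_a^j\le(j!+o(1))\,m/t^j$ for $j=1,2,3$, and $W\ge c_0n/(1+t)$. If $k=o(n)$ and $t\ge\sqrt n$, then $W\ge(1-o(1))n/t$.
\item There are random variables $\xi_a(t)$, each stochastically at most an exponential variable of rate $t$, such that the live students with $x_a\ne\xi_a(t)$ have mass $\tO(n^{2/3}/t)$.
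\end{enumerate}
Moreover, if $k\ge1$, then w.h.p.\ $t_0=(1+o(1))\ln(m/k)$ and $S_{t_0}=(1+o(1))\rho$.
\end{lemma}

All martingales below are stopped at $T$. We record some consequences of the lemma. There are $\tO(n)$ events up to $T$, and each changes $S$ and $D$ by at most $H=\tO(n^{-1/3})S$. Also $y_b\lesssim t/n$, so there is an $\ell=\tO(1)$ such that no exhaustion occurs before time
\[
t_1=n/\ell .
\]
Finally, when the stack is not empty, $f\ge D-E$, where $E$ is the mass of the settled refusers who already had an offer from the active school. They had it while they were live, since otherwise that school would have failed. So by~(i), the set $I_a$ of times at which student $a$ contributes to $E$ satisfies
\begin{equation}\label{eq:shortfall}
\int_{I_a}\frac{dt}{t}\lesssim\frac1n ,
\end{equation}
and $I_a$ is empty if $a$ is unassigned.

\subsection{Cascades}

The following identity drives all our estimates. Give the students on the stack weights $\omega_a\ge0$. For a parameter $q\in(0,1)$, let
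\[
\theta=1-p+pq,\qquad\Phi=\sum_{j=1}^h\theta^{j-1}\omega_{a_j}.
\]

\begin{lemma}\label{lem:cascade}
Keep $q$ and the weights fixed. A push of student $a$ changes $\Phi$ by $\omega_a-p(1-q)\Phi$. At a failure, let $\Omega$ be the weight of the students who settle and let $\Phi'$ be the new value of $\Phi$. Then, averaging over the coins, $\E[\Omega+q\Phi']=\Phi$.
\end{lemma}

\begin{proof}
A push replaces $\Phi$ by $\omega_a+\theta\Phi$. At a failure, $a_j$ settles with probability $(1-p)^{j-1}$. For $i<j$, exactly $i$ students settle with probability $p(1-p)^{i-1}$, and then $a_j$ moves to position $j-i$. So the coefficient of $\omega_{a_j}$ in $\E[\Omega+q\Phi']$ is
\[
(1-p)^{j-1}+pq\sum_{i=1}^{j-1}(1-p)^{i-1}\theta^{j-i-1}=\theta^{j-1},
\]
because $\theta-(1-p)=pq$.
\end{proof}

\begin{lemma}\label{lem:coins}
Let $x^*$ be a deterministic upper bound on the values of the assigned students who settle up to time $T$. W.o.p., $|D-\kappa-(1-p)K|\le K/\ln n+x^*\ln^3n$ for all $t_0\le t\le T$.
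\end{lemma}

\begin{proof}
The difference $N=D-\kappa-(1-p)K$ is a martingale in the order in which the coins are inspected. By Hoeffding's lemma, $\exp(\pm\lambda N-\lambda^2x^*K)$ is a supermartingale. Take $\lambda=1/(x^*\ln n)$ and apply the maximal inequality.
\end{proof}

\section{Markets Where an Unassigned Student Refuses}\label{sec:main}

This section proves our main result. Recall $\alpha$, $\rho$ and $g$ from~\eqref{eq:defs}.

\begin{theorem}\label{thm:main}
Let $p\in(0,1)$ be fixed and $1\le k=O(n)$. Conditionally on $\kappa\ge1$, w.h.p.
\[
R=(1+o(1))\,\rho\;g\Big(\frac{\kappa}{p\rho}\Big).
\]
\end{theorem}

By Lemmas~\ref{lem:rank} and~\ref{lem:apriori}, the average rank in the school-optimal stable assignment is $(1+o(1))\rho$. By~\cite{AKL}, the same then holds for the student-optimal one. So $g$ is the factor by which EADAM reduces the average rank.

\begin{corollary}
The following hold w.h.p.
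\begin{enumerate}[label=(\alph*),itemsep=0pt]
\item If $k=o(n)$, then conditionally on $\kappa\ge1$,
\[
R=\frac{1+o(1)}{1-p}\Big(\frac\kappa p\Big)^{\frac p{2-p}}\Big(\frac{(1-p/2)\,n}{\ln(n/k)}\Big)^{\frac{2-2p}{2-p}}.
\]
\item If $k/n\to\beta\in(0,\infty)$, then $R/\rho$ converges to a constant. This constant is $1$ if $p\le\beta\ln(1+1/\beta)$, and it is less than $1$ otherwise.
\end{enumerate}
\end{corollary}

\begin{proof}
In (a), $\rho\sim n/\ln(n/k)$ and $\kappa/\rho\to0$. In (b), $\kappa\sim(1-p)k$ w.h.p., and $(1-p)k<p\rho$ is equivalent to $p>k/(k+\rho)=(k/n)\ln(1+n/k)$. For $q<1$, the weighted inequality of arithmetic and geometric means gives $q^\alpha(1-\frac p2(1-q))^{1-\alpha}<1-p(1-q)$, that is, $g(q)<1$.
\end{proof}

Here is the idea of the proof. Pushes occur at rate about $S$ and failures at rate about $D$, and a failure settles $1/p$ students on average. So a pushed student settles before his offer is accepted with probability about $q=D/(pS)$. Otherwise his value is halved on average. This suggests the equations $dS=-\frac{1+q}2\,dP$ and $dD=(1-p)q\,dP$, valid until $q$ reaches $1$ and improvements stop. We now make this rigorous by using a first integral of these equations.

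\subsection{A Conserved Quantity}

For a student on the stack, let $\tx_a$ be the value of his pending offer. For other live students, let $\tx_a=x_a$. Put $\tS=\sum_{a\text{ live}}\tx_a$, so that $S-H\le\tS\le S$. A closure changes $\tS$ by only $\tO(1/t)$. Define
\[
r=\frac{2(1-p)}p,\qquad q=\frac D{p\tS},\qquad F=\ln D+r\ln\tS+r\ln(1+r+q).
\]
Note that $1+r=1/\alpha$ and $2+r=2/p$, and that
\begin{equation}\label{eq:eF}
e^F=p\,q\,\tS^{1+r}(1+r+q)^r .
\end{equation}

\begin{lemma}\label{lem:conserve}
Let $T'\in[t_0,T)$ be a stopping time with $q_{T'}<1-\eps$. Let $T''$ be the first later time at which $q\ge1-\eps$ or $t=T$.
\begin{enumerate}[label=(\alph*),itemsep=0pt]
\item If $T'=t_0$, $\kappa\ge1$ and $\kappa t_0\to\infty$ in probability, then w.h.p.\ $F_t=F_{T'}+o(1)$ uniformly for $T'\le t\le\min\{T'',n^{(1+\alpha)/2}\}$.
\item If $T'\ge cn$ and $D_{T'}\ge c$ for a constant $c>0$, then w.h.p.\ $F_{T''}\ge F_{T'}-o(1)$.
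\end{enumerate}
\end{lemma}

\begin{proof}
We work on the time interval in question, where $q\le1-\eps+o(1)$. In case (a) we have $y_b\lesssim n^{-(1-\alpha)/2}$. So there is no exhaustion, and
\begin{equation}\label{eq:fup}
f\le\big(1+\tO(n^{-(1-\alpha)/2})\big)D .
\end{equation}
View $F$ as a function of $\tS$ and $D$, and set $\chi=r(1+r)/\big((1+r+q)\tS\big)$. Differentiating,
\[
\frac{\partial F}{\partial\tS}=\chi,\qquad(1-p)\frac{\partial F}{\partial D}=\chi\,\frac{1+q}{2q}.
\]
Define $\Phi$ with the current value of $q$ and with the weights $\omega_a=\frac{1+q}2x_a-q\tx_a\ge0$. Then $\Phi\lesssim1/t$ and $\chi\Phi\lesssim1/n$. It therefore suffices to prove the lemma for $\widehat F=F+\chi\Phi$, which is constant between events.

Each closure changes $\widehat F$ by $\tO(1/n)$, so closures contribute $o(1)$ in total. At a push or a failure, we split the jump of $\widehat F$ into a \emph{main part} and a remainder. The main part is the first-order Taylor term of $F$, plus the change of $\chi\Phi$ computed with $q$ and $\chi$ held fixed.

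\smallskip\noindent\textbf{Drift of the main parts.} Suppose that $a$ is pushed by an offer of value $X$. By Lemma~\ref{lem:cascade}, the main part is
\[
\chi\Big(-(x_a-X)+\tfrac{1+q}2x_a-qX-p(1-q)\Phi\Big).
\]
As $X$ is uniform in $[0,x_a]$, its mean is $-\chi p(1-q)\Phi$.

At a failure, whether a student settles is independent of his own coin. So the Taylor term has mean $(\chi/q)\,\E[\Omega]$. By Lemma~\ref{lem:cascade}, the main part has mean $(\chi/q)(1-q)\Phi\ge0$. In particular, exhaustions contribute a nonnegative mean. Pushes and the other failures contribute the drift
\[
\frac\chi q(1-q)\Phi\,(f-pq\nu).
\]
Here $(\chi/q)\Phi\lesssim1/(tD)$ and $pq\nu=(1+\tO(n^{-1/3}))D$. By~\eqref{eq:fup}, the positive part of the drift has integral $o(1)$ in case (a). In both cases, the integral of its negative part is at most $o(1)+\tO(1)\int E/(tD)\,dt$. Let $D^{(a)}$ be the value of $D$ at the later of $T'$ and the time at which $a$ settles. By~\eqref{eq:shortfall},
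\[
\int\frac{E}{tD}\,dt\lesssim\frac1n\sum_{a\text{ settled refuser}}\frac{x_a}{D^{(a)}}\le\frac{1+\ln(m/D_{T'})}n\lesssim\frac1n .
\]

\noindent\textbf{Remainders and fluctuations.} Updating $q$ and $\chi$ changes $\chi\Phi$ by $\tO(1/n)(|\Delta q|+|\Delta\tS|/\tS)$. Both $q$ and $\tS$ are monotone except at closures, so these terms sum to $\tO(1/n)$. The Taylor remainder is $\tO(1/n^2)$ at a push and $O((\Delta K/D)^2)$ at a failure, where $D$ is taken before the jump. The square of the main part is $\tO(1/n^2)$ at a push and $O((\Delta K/D)^2)+\tO(1/n^2)$ at a failure. There are $\tO(n)$ events. By Markov's inequality for the remainders and Doob's $L^2$ inequality for the compensated main parts, it remains to show that
\begin{equation}\label{eq:second}
\sum_{\text{failures}}(\Delta K/D)^2
\end{equation}
has expectation $o(1)$, given the past at $T'$.

Let $\zeta=\sqrt{1-p}$ and $\Psi=\sum_j\zeta^{j-1}x_{a_j}^2$. Choose $\ell'=\tO(1)$ with $\ell'\to\infty$ and $\Psi\le\ell'/t^2$. By the inequalities of Minkowski and Cauchy-Schwarz, at each failure
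\[
\E[(\Delta K)^2]\le\Big(\sum_j\zeta^{j-1}x_{a_j}\Big)^2\le C\Psi .
\]
In case (b), this bounds the expectation of~\eqref{eq:second} by $\tO(1/n)$, as there are at most $n$ failures. In case (a), it gives the bound $C\,\E\int\Psi/D\,dt$, by~\eqref{eq:fup}. The times at which $D\ge\ell'^2$ contribute at most $C/(\ell't_0)=o(1)$.

While $D<\ell'^2$, consider the process $t\Psi/n$, which starts at $0$. Pushes give it a drift of at most
\[
\frac tn\Big(2\sum_{a\text{ live}}x_a^3-(1-\zeta)\nu\Psi\Big)\le\frac C{t^2}-c\Psi .
\]
Failures and closures occur at rate $\tO(1+n^{2/3}/t)$ and change it by $\tO(1/(nt))$ each, which adds $o(1/t^2)$. The factor $t$ adds $\Psi/n$. Since the process is nonnegative, we get $\E\int\Psi\,dt\le C/t_0$ over these times. They thus contribute at most $C/(\kappa t_0)=o(1)$.
\end{proof}

\subsection{The End of the Exploration}

Once $q$ is close to $1$, almost every pushed student settles, and the total mass no longer falls.

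\begin{lemma}\label{lem:freeze}
Let $T'\in[t_0,T]$ be a stopping time such that $q_{T'}\ge1-\eps$ or $T'=T$. Then w.h.p.\ $W_\infty\ge(1-5\eps)W_{T'}-2C_0$.
\end{lemma}

\begin{proof}
Define $\Phi$ with weights $x_a$ and with the constant parameter $\bar q=1-2\eps$. Consider $J=K+\bar q\Phi-\bar qP$ on $[T',T]$. By Lemma~\ref{lem:cascade}, a push changes $J$ by $-\bar qp(1-\bar q)\Phi$, and a failure changes it by $(1-\bar q)\Phi$ on average. Since $D$ never decreases and $S$ never increases, $\bar qp\nu\le D$ throughout. So pushes and failures give $J$ a drift of at least $-\Phi E$. By~\eqref{eq:shortfall}, $\int\Phi E\,dt\lesssim W_{T'}/n$.

Closures change $J$ by $\tO(n^{2/3}/T')$ in total. The martingale part has $\tO(n)$ jumps with conditional second moments $\tO(1/T'^2)$, so it is $O(n^{2/3}/T')$ w.h.p. Also $\Phi\lesssim1/T'$, whereas $W_{T'}\ge cn/T'$. Thus the increments over $[T',T]$ satisfy $\Delta K\ge\bar q\,\Delta P-o(W_{T'})$ w.h.p. As $\Delta K\le W_{T'}$, it follows that $\Delta P-\Delta K\le(3\eps+o(1))W_{T'}$.

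The live mass outside the stack decreases only through pushes. Hence
\[
W_T\ge W_{T'}-H_{T'}-(\Delta P-\Delta K)\ge(1-3\eps-o(1))W_{T'} .
\]
Finally, $W_\infty\ge K_T=W_T-S_T$. By the description of $T$ and Lemma~\ref{lem:apriori}(iv), either $S_T\le\eps W_T$, or $T=n$ and $S_T\le2C_0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Take $\eps<(1-p)/4$. Write $S_0=S_{t_0}$ and $q_0=\kappa/(pS_0)$. W.h.p.\ $S_0=(1+o(1))\rho\ge cn/\ln n$. Also $\kappa t_0\to\infty$ in probability. Indeed, along subsequences with bounded $k$ we have $t_0\to\infty$, and along those with $k\to\infty$ we have $\kappa\to\infty$. We claim that w.h.p.
\begin{equation}\label{eq:goal}
W_\infty=(1+O(\eps))\,S_0\,g(q_0),
\end{equation}
where the constant in $O(\eps)$ does not depend on $\eps$. If $q_0\ge1-\eps$, then $g(q_0)=1-O(\eps)$, and the claim follows from Lemma~\ref{lem:freeze} with $T'=t_0$.

Otherwise, apply Lemma~\ref{lem:conserve}(a), and let $T^*=\min\{T'',n^{(1+\alpha)/2}\}$. Let $S^*$ be the value of $\tS$ for which~\eqref{eq:eF} with $q=1$ equals $\exp(F_{t_0})$. Explicitly,
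\[
S^*=S_0\,q_0^\alpha\big(1-\tfrac p2(1-q_0)\big)^{1-\alpha}.
\]
Then $S^*\ge n^{1-\alpha-o(1)}$, and $S^*\ge q_0S_0=\kappa/p$. Since $q_{T^*}\le1$ and $F_{T^*}=F_{t_0}+o(1)$, we have $S_{T^*}\ge(1-o(1))S^*$.

We check that $q_{T^*}\ge1-\eps$. At time $n^{(1+\alpha)/2}$ we would have $S=O(n^{(1-\alpha)/2})$, which is too small. So $T^*=T''<n$. If $T''=T$, then $K\ge(1/\eps-1)S$ at that time. Lemma~\ref{lem:coins} with $x^*=1$ then gives $D>2S$, contradicting $q\le1$.

Hence $q_{T^*}=1-\eps+o(1)$, and~\eqref{eq:eF} gives $S_{T^*}=(1+O(\eps))S^*$ and $D_{T^*}=(1+O(\eps))pS^*$. By Lemma~\ref{lem:coins},
\[
W_{T^*}=S^*+\frac{pS^*-\kappa}{1-p}+O(\eps)S^*=S_0\,g(q_0)+O(\eps)S^* .
\]
As $\kappa\le pS^*$, we have $S^*\le S_0g(q_0)$. Now~\eqref{eq:goal} follows from $W_\infty\le W_{T^*}$ and Lemma~\ref{lem:freeze}.

The function $\ln g$ is Lipschitz in $\ln q$, so we may replace $S_0$ by $\rho$ in~\eqref{eq:goal}. Since $\eps$ is arbitrary and $W_\infty\to\infty$ in probability, Lemma~\ref{lem:rank} completes the proof.
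\end{proof}

\section{Markets Where No Unassigned Student Refuses}\label{sec:zero}

Throughout this section, $0\le k=o(n)$ and we condition on $\kappa=0$.

\begin{theorem}\label{thm:zero}
For every $p\in(0,1)$, we have $\limsup_{n\to\infty}\E[R]<\infty$. Moreover,
\[
\lim_{p\to0}\,p\liminf_{n\to\infty}\E[R]=\lim_{p\to0}\,p\limsup_{n\to\infty}\E[R]=\frac2e .
\]
\end{theorem}

Now $D=0$ initially, so the first failure is an exhaustion. Up to time $T$, assigned students therefore settle only after $t_1$, with values $\tO(1/n)$. Hence Lemma~\ref{lem:coins} applies with $x^*\lesssim1/n$. Also $|\Gamma_{ab}|\lesssim1/n$ for settled refusers, so that
\begin{equation}\label{eq:fK}
f\le(1+o(1))K .
\end{equation}
The constant $2/e$ arises as follows. While $S\approx z$, exhaustions settle a mass of about $e^{-z}$. Cascades multiply this mass by $(z/s)^r$ by the time that $S=s$. The largest contribution comes from $z=r$, and it becomes macroscopic at $s=r/e\approx2/(ep)$.

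\subsection{The Lower Bound}

\begin{lemma}\label{lem:lower}
If $p\le1/2$, then w.h.p.\ $W_\infty\ge(1-6\eps)\,\frac re\,(e^3r)^{-1/(1+r)}-2C_0$.
\end{lemma}

\begin{proof}
Let $T'$ be the first time at which $S\le r$ or $t=T$. Then $W_{T'}\ge r-o(1)$. If $T'=T$ or $q_{T'}\ge1-\eps$, we are done by Lemma~\ref{lem:freeze}. So assume otherwise.

Consider the interval from the first time that $S\le r+1$ until $T'$. On it, $t\ge cn$ by Lemma~\ref{lem:apriori}(iii). The live mass outside the stack drops by at least $1-o(1)$, so at least this much mass is pushed. When a student is pushed, his school becomes active. It fails unless it makes an offer to a live student within one unit of time, and such offers come at rate at most $r+2$. So with conditional probability at least $e^{-r-2}$, the student settles at the next event, unless $T$ intervenes, which affects at most one push.

There are $\tO(n)$ pushes, each of mass $\tO(1/n)$. By Azuma's inequality, $K_{T'}\ge e^{-r-2}-o(1)$ w.h.p. By Lemma~\ref{lem:coins}, $D_{T'}\ge e^{-r-3}$. Now Lemma~\ref{lem:conserve}(b) and~\eqref{eq:eF} give
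\[
S_{T''}^{1+r}(2+r)^r\ge(1-o(1))\,e^{-r-3}r^r(1+r)^r .
\]
Since $((1+r)/(2+r))^r\ge1/e$, we obtain $S_{T''}\ge(1-o(1))\frac re(e^3r)^{-1/(1+r)}$. Apply Lemma~\ref{lem:freeze} at $T''$.
\end{proof}

\subsection{The Upper Bound}

Take $\eps=1/20$. Fix $\delta\in(0,1/100]$ such that $\theta=1-p+p\sqrt\delta$ satisfies $\theta^{3/2}\le1-p$. When $p\le1/2$, every such $\delta$ will do. In this subsection, the constants denoted by $C$ depend only on $\delta$ when $p\le1/2$. Put
\[
\vartheta=(1-p)(1-4\delta),\qquad L=\frac{1+7\sqrt\delta}p,\qquad\gamma=2L+1,\qquad s_0=\frac{\gamma+2}{e(1-\delta)\vartheta}.
\]
Let $\tau$ be the first time at which $K>\delta pn/t$ or $t=T$. For $\sqrt n\le t<\tau$, Lemma~\ref{lem:apriori} gives
\begin{equation}\label{eq:beforetau}
\nu\ge(1-3\delta)\frac nt,\qquad S\le(1+o(1))\frac nt,\qquad\sum_{a\text{ live}}x_a^2\le(2+o(1))\frac n{t^2}.
\end{equation}
Before $\tau$, the mass $S=W-K$ stays well above the threshold that defines $T$. So w.o.p.\ $\tau\ge t_1$, and either $\tau=n$ or $K_\tau>\delta pn/\tau$. Moreover, w.o.p.
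\begin{equation}\label{eq:Wtau}
W_\infty\le W_{\tau-}\le(1+2\delta)\,n/\tau .
\end{equation}
We must show that $\tau$ is large. The first step is that exhaustions are exponentially rare in $n/t$.

\begin{lemma}\label{lem:exhaust}
For $t_1\le t\le\vartheta n$, the expected number of exhaustions up to time $\min\{t,\tau\}$ is at most $Cne^{-\vartheta n/t}+\tO(n^{2/3})$.
\end{lemma}

\begin{proof}
We start at time $\sqrt n$. From then on, each closure \emph{retires} the school that made the offer and the school whose offer is pending at the recipient. Only $\tO(n^{2/3})$ schools retire. Let $\Lambda=4/((1-p)\delta)$, and for each school $b$ set
\[
w_b=\frac nt\big(y_b(t)-y_b(\sqrt n)\big),\qquad V_b=t\,e^{\vartheta w_b}z_b .
\]
Here $z_b=0$ if $b$ has retired, and otherwise
\[
z_b=\begin{cases}
1+tx_a&\text{if its student $a$ is live and outside the stack,}\\
\Lambda&\text{if $b$ is active,}\\
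1+t\tx_a+p\Lambda&\text{if its offer is pending at $a$,}\\
1&\text{if its student is settled.}
\end{cases}
\]
If a pending offer is accepted, then $z_b$ decreases. If its recipient settles, then $z_b$ becomes $\Lambda$ with probability $p$ and $1$ otherwise, so it decreases on average. It also does not increase when $b$ retires or when $b$ fails while active. The only remaining jumps come from pushes.

Suppose that $b$ is not active. Then $dw_b/dt=-w_b/t$ and $t\,dz_b/dt\le z_b$. If its student $a$ is live and outside the stack, he is pushed at rate at most $2x_a$. So the drift of $V_b$ is at most
\[
e^{\vartheta w_b}z_b\,(2+2\Lambda-\vartheta w_b)\le Cz_b .
\]
Suppose that $b$ is active and has not retired. It pushes student $a$ at some rate $\nu_a\le(1+o(1))x_a$, with an offer of mean value $x_a/2$. By~\eqref{eq:beforetau}, the drift of $V_b$ is at most
\[
e^{\vartheta w_b}\Big(\Lambda(1+\vartheta n)+t\sum_a\nu_a\big(1+\tfrac t2x_a-(1-p)\Lambda\big)\Big)\le e^{\vartheta w_b}\big(\Lambda+(2+o(1))n-(1-p)\delta\Lambda n\big)\le0 .
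\]
Since $\sum_bz_b\le(1+\Lambda)n+tS\le Cn$, the sum $\sum_bV_b$ starts below $Cn^{3/2}$ and has drift at most $Cn$. So its expectation at time $u=\min\{t,\tau\}$ is at most $Cnt$.

If $b$ is exhausted by time $u$, then $u\ge t_1$, and $y_b(\sqrt n)\lesssim n^{-1/2}$ gives $w_b\ge n/u-o(1)$. If $b$ has not retired, it follows that $V_b\ge\frac12ue^{\vartheta n/u}\ge\frac12te^{\vartheta n/t}$, because $ue^{\vartheta n/u}$ decreases on $(0,\vartheta n]$. The lemma follows.
\end{proof}

\begin{lemma}\label{lem:tail}
Uniformly over integers $s\ge s_0$, we have $\P(\tau\le n/s)\le Cp^{-2}s_0^2\,(s_0/s)^\gamma+\tO(n^{-1/3})$.
\end{lemma}

\begin{proof}
Define $\Phi$ with weights $x_a$ and parameter $\sqrt\delta$, and let
\[
Z=t^{-\gamma}K\,(1+Lt\Phi/n).
\]
Note that $Lt\Phi/n\lesssim1/n$, and that $Z=0$ before $t_1$.

\smallskip\noindent\textbf{Only exhaustions increase $Z$ on average.} At a failure before $\tau$, Lemma~\ref{lem:cascade} gives $\E[\Delta K]\le\Phi$ and $\E[\Phi']\le\Phi/\sqrt\delta$. As $K\le\delta pn/t$, the expected jump of $Z$ is at most
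\[
t^{-\gamma}\big(1+o(1)+Lp\sqrt\delta\big)\Phi\le t^{-\gamma}(1+3\sqrt\delta)\Phi .
\]
Closures occur at rate at most $2H$, so they add $o(t^{-\gamma-1}K)$ to the drift. Apart from exhaustions, \eqref{eq:fK} and~\eqref{eq:beforetau} therefore bound the drift of $Z$ by $t^{-\gamma}K$ times
\[
\frac{-\gamma+2L+o(1)}t+\Big(1+4\sqrt\delta-Lp(1-\sqrt\delta)(1-3\delta)\Big)\Phi .
\]
Both terms are at most $0$ by the choice of $L$ and $\gamma$. Hence, for $t=n/s$,
\begin{equation}\label{eq:EZ}
\E\big[Z_{\min\{t,\tau\}}\big]\le2\,\E\sum_uu^{-\gamma}\Phi_{u-},
\end{equation}
where $u$ runs over the times of exhaustions up to $\min\{t,\tau\}$.

\smallskip\noindent\textbf{The contribution of exhaustions.} Group the exhaustions by $i=\lfloor n/u\rfloor$, so that $s\le i\le\ell$. Fix $i$, and let $v=i^2/n$. For all $x\ge0$ and $j\ge0$,
\[
\theta^jx\le\theta^{j/2}v+(1-p)^j\varphi(x),\qquad\text{where }\varphi(x)=\frac{x^2}v\,\mathbf 1\{x>v\}.
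\]
Indeed, the first term suffices if $x\le\theta^{-j/2}v$, and otherwise the second suffices because $\theta^{3/2}\le1-p$. Thus
\[
\Phi\le\frac{Cv}p+\sum_j(1-p)^{j-1}\varphi(x_{a_j}).
\]
Since $i\ge s_0>1/\vartheta$, Lemma~\ref{lem:exhaust} applies at time $n/i$. Summed over group $i$, the first term therefore has expectation at most $Cp^{-1}i^2e^{-\vartheta i}+\tO(n^{-1/3})$.

The second term is the expected sum of $\varphi(x_a)$ over the students who settle at that exhaustion. Each student settles once, values never increase, and $\varphi$ is nondecreasing. So the total over group $i$ has expectation at most that of $\sum_{a\text{ live}}\varphi(x_a)$ at time $u_i=n/(i+1)$, on the event $u_i<\tau$. We have $u_iv\ge i-1$. By Lemma~\ref{lem:apriori}(i) and~(v), this expectation is at most
\[
\frac mv\Big(v^2+\frac{2v}{u_i}+\frac2{u_i^2}\Big)e^{-u_iv}+\tO(n^{-1/3})\le Ci^2e^{-i}+\tO(n^{-1/3}).
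\]

\noindent\textbf{Conclusion.} If $\tau\le t$, then, outside an event of negligible probability, $Z_\tau\ge\delta pn\,t^{-\gamma-1}$. By~\eqref{eq:EZ} and Markov's inequality,
\[
\P(\tau\le n/s)\le Cp^{-2}s^{-\gamma}\sum_{i\ge s}(i+1)^{\gamma+2}e^{-\vartheta i}+\tO(n^{-1/3}).
\]
For all $z\ge0$ we have $z^{\gamma+2}e^{-(1-\delta)\vartheta z}\le s_0^{\gamma+2}$. So the sum is at most $Cs_0^{\gamma+2}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:zero}]
We always have $W_\infty\le n$, and w.o.p.\ $n/\tau\le\ell$. Use~\eqref{eq:Wtau}, and sum Lemma~\ref{lem:tail} over the integers $s$ between $(1+\delta)s_0$ and $\ell$. Since $\gamma>3$, this gives
\[
\limsup_{n\to\infty}\E[W_\infty]\le(1+2\delta)\Big((1+\delta)s_0+1+Cp^{-2}s_0^3(1+\delta)^{-\gamma}\Big)<\infty .
\]
Now keep $\delta$ fixed and let $p\to0$. The last term in the bracket tends to $0$, because $\gamma>2/p$ and $s_0=O(1/p)$. Also, $ps_0$ tends to $(2/e)(1+O(\sqrt\delta))$. In the other direction, $p$ times the bound in Lemma~\ref{lem:lower} tends to $(1-6\eps)\,2/e$. As $\delta$ and $\eps$ are arbitrary, Lemma~\ref{lem:rank} completes the proof.
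\end{proof}

\appendix

\section{Proof of Lemma~\ref{lem:apriori}}\label{app:apriori}

Write $\bar t=1+t$, $\eta=n^{-1/2}$ and $c_0=1/(16C_0)$. Let $T_0$ be the first time at which $t=n$ or $S<\eps c_0n/\bar t$. We treat both stages of the exploration together. Let $\sigma$ be the first time at which one of the following weak bounds fails:
\begin{itemize}[itemsep=0pt]
\item every school $b$ has made at most $n^{1/10}$ offers, and $\int_0^tdy_b(u)/(1+u)\le n^{-9/10}$;
\item every live student has $x_a\le n^{1/10}/\bar t$;
\item $H\le n^{3/4}/\bar t$.
\end{itemize}
Before $\min\{\sigma,T_0\}$, these bounds have three consequences. First, $|\Gamma_{ab}|\le n^{-4/5}$ and so $h_{ab}\le1+\eta$ for live $a$. Second, the live students who already had an offer from the active school have mass at most $n^{1/5}/\bar t$. Third, the active school makes offers to live students outside the stack at rate at least $S/2$, and to students on the stack at a smaller rate.

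In the next four steps we prove much stronger bounds, which hold w.o.p.\ up to and including time $\min\{\sigma,T_0\}$. It follows that w.o.p.\ $\sigma>T_0$.

\smallskip\noindent\textbf{Offers to a student.} Split the offers of real schools to a live student into those that push him and those that he accepts at once. In each of the two sequences, his value at the time of an offer is at most the value of the preceding offer. This is because he leaves the stack alive only with a school at least as good as a pending real offer. So the $j$-th value in either sequence is at most a product of $j$ independent uniform variables. W.o.p.\ all $X_{ab}$ exceed $e^{-\ln^2n}$, so both sequences have length $O(\ln^2n)$. Every offer from the dummy, except possibly the last, is followed by a closure at that student. So each student receives $\tO(1)$ offers while live.

\smallskip\noindent\textbf{Values.} Let $a$ be live at time $t\ge1$. The schools that have made him an offer were active for a total time $\tO(n^{-9/10}\bar t)\le t/2$. At all other times up to $t$, he received offers at rate at least $x_a(t)$. By Lemma~\ref{lem:count}, $x_a(t)\,t/2\lesssim1$. Hence $x_a\lesssim1/\bar t$ at all times. In particular, the first stage cannot last longer than $\tO(1)$, because some student has value $1$ throughout it.

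\smallskip\noindent\textbf{Offers by a school.} When $b$ makes an offer to a live student that is not a closure, it stops being active. It can become active again in only two ways: the recipient of its latest offer gets another offer, or that recipient settles and consents. The first happens at rate $\tO(1/\bar t)$, and so $\tO(1)$ times by Lemma~\ref{lem:count}. The second happens $\tO(1)$ times, since each time that the recipient settles, $b$ becomes a sink with probability $1-p$. So $b$ makes $\tO(1)$ such offers.

By Lemma~\ref{lem:count}, their compensator is also $\tO(1)$. This compensator is at least $\frac12\int S\,dy_b$, which gives $\int_0^t dy_b(u)/(1+u)\lesssim1/n$. It is also at least the compensator of the closures caused by $b$, so there are $\tO(1)$ of those. Finally, $b$ makes at most one offer to a settled refuser.

\smallskip\noindent\textbf{The stack.} Let $u_0=0$ and $u_{i+1}=u_i+\eta\bar u_i$. Live students receive offers at total rate $\tO(n/\bar t)$. So between $u_i$ and $u_{i+2}$ there are $\tO(n^{1/2})$ pushes, of total mass $\tO(n^{1/2}/\bar u_i)$.

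Suppose that $H\ge n^{3/5}/\bar u_i$ at time $u_i$, and take the shortest bottom segment of the stack with at least this mass. Until one of its members receives an offer or leaves the stack, its members receive offers at total rate at least $n^{3/5}/(2\bar u_i)$. So this first happens before $u_{i+1}$, except with probability $\exp(-n^{1/10}/2)$. When it happens, everything above the segment has left the stack. In all cases, therefore, $H\lesssim n^{3/5}/\bar u_i$ on $[u_{i+1},u_{i+2}]$. On $[0,u_1]$ the bound on the pushed mass suffices. Hence $H\lesssim n^{3/5}/\bar t$ throughout. Closures occur at rate at most $2H$, so there are $\tO(n^{3/5})$ of them.

\smallskip
We have shown that w.o.p.\ $\sigma>T_0$. The bounds just proved also give $|\Gamma_{ab}|\le\int x_a\,dy_b\lesssim1/n$ for live $a$, and the estimate for $\nu$ in~(iii).

\smallskip\noindent\textbf{Comparison with independent students.} Let $\Pi_a$, for $a\in A$, be independent Poisson processes of intensity $1+\eta$ on $[0,\infty)\times[0,1]$. Up to $\min\{\sigma,T_0\}$, we can generate the offers to live students by thinning. A point $(t,X)$ of $\Pi_a$ with $X<x_a$ becomes an offer with probability $h_{ab}/(1+\eta)$, where $b$ is the active school, and otherwise it is \emph{lost}. Let $\xi_a(t)$ be the least second coordinate among the points of $\Pi_a$ up to time $t$, or $1$ if there is none. It has the law of an exponential variable of rate $(1+\eta)t$, truncated at $1$.

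We always have $x_a\ge\xi_a(t)$. By induction over events, equality holds for every live student outside the stack who has lost no point and has never been the recipient in a closure. Points are lost at rate $\tO(n^{1/2}/\bar t)$, so w.o.p.\ $\tO(n^{1/2})$ are lost. With the bounds on closures and on $H$, this proves~(v), in the first stage as well as the second.

Fix any constant $c>0$. Truncate $t\xi_a(t)$ at $\ln^2n$, apply Hoeffding's inequality on a geometric grid of ratio $1+n^{-1/3}$, and use monotonicity in $t$. This shows that w.o.p.
\begin{equation}\label{eq:lln}
\sum_a\xi_a(t)^j=m\,\E\big[\xi_a(t)^j\big]+O(n^{2/3}/t^j)\qquad\text{for }c\le t\le n\text{ and }j\le3 .
\end{equation}
Together with~(v), this gives the moment bounds in~(iv). If $k=o(n)$, then by the Cauchy-Schwarz inequality any $k$ students contribute $o(n/t)$ to $\sum_a\xi_a(t)$. This gives $W\ge(1-o(1))n/t$ for $t\ge\sqrt n$.

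By Chernoff's bound at integer times, w.o.p.\ fewer than $n/2$ students have $\xi_a(t)\le n/(8m\bar t)$, for every $t\le n$. So any $n$ students have total value at least $c_0n/\bar t$. This gives $W\ge c_0n/\bar t$, and it shows that $T_0>t_0$. The first stage needs at least $n$ offers, which come at total rate at most $2m$, so w.o.p.\ $t_0\ge n/(4m)$. After $t_0$ we may thus replace $\bar t$ by $t$ at the cost of a constant.

Statements (i)--(v) now hold w.o.p.\ on $[t_0,T_0]$. We let $T$ be the minimum of $T_0$ and the first time at which one of the bounds above fails.

\smallskip\noindent\textbf{The end of the first stage.} Let $k\ge1$. During the first stage, each unassigned student receives an offer at a rate between $1$ and $1+\eta$. So $t_0$ lies between $\Sigma/(1+\eta)$ and $\Sigma$, where $\Sigma$ is a sum of independent exponential variables of rates $k+1,\dots,m$. The mean of $\Sigma$ is $\ln(m/k)+O(1/k)$ and its variance is at most $1/k$. Also, $\ln(m/k)\ge c$ and $k\ln^2(m/k)\to\infty$. Hence $t_0=(1+o(1))\ln(m/k)$ w.h.p. By~(v) and~\eqref{eq:lln},
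\[
S_{t_0}=\frac{m(1-e^{-t_0})}{t_0}-k+\tO(n^{2/3}).
\]
This is $(1+o(1))\rho$, as one checks separately along subsequences with $k=o(n)$ and along those where $k/n$ has a positive limit.\hfill$\square$

\end{document}
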